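# A short proof of the Couveignes–Hallouin theorem on descent obstructions for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couveignes and Hallouin proved that, in characteristic zero, every descent obstruction for a cover of curves also occurs for a smooth projective curve. We prove this in two short lemmas. The curve is obtained from the cover by adjoining one root of $5z^4-4z^5=u$, for a suitable function $u$ on the base. We also give a self-contained elementary proof of their application: some curve with field of moduli $\mathbf Q$ is defined over every completion of $\mathbf Q$, but not over $\mathbf Q$. We give equations for such a curve.

## 1. Introduction

Let $k$ be a field of characteristic zero with algebraic closure $\bar k$. Curves are smooth, projective and geometrically integral. Fields of moduli and fields of definition are taken between $k$ and $\bar k$. We prove the two main theorems of Couveignes and Hallouin [CH, Theorems 1.2 and 1.1].

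**Theorem A.** *Let $X$ be a curve over $k$, and let $\varphi:Y\to X_{\bar k}$ be a possibly ramified cover of curves over $\bar k$. There is a curve $C$ over $\bar k$ with the same field of moduli and exactly the same fields of definition as $\varphi$.*

**Theorem B.** *There is a curve over $\overline{\mathbf Q}$ with field of moduli $\mathbf Q$ which is defined over every completion of $\mathbf Q$, but not over $\mathbf Q$.*

In [CH], Theorem A is stated for covers with field of moduli $k$; we do not need this hypothesis. As in [CH], "defined over $\mathbf Q_v$" means that some field of definition embeds in $\mathbf Q_v$.

### Previous proofs

I know of two proofs of Theorem A.

The original proof [CH] first replaces $X$ by a curve without automorphisms. It then transfers the stack of models of $\varphi$ to an open surface, and from there to a proper normal surface. Finally it draws a stable curve on that surface and smooths it, controlling automorphisms by deformation theory.

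Bragg and Lieblich [BL] prove the strongest known result of this kind: over any field, every Deligne–Mumford gerbe is a residual gerbe of the moduli stack of curves. Applied to the gerbe of models of $\varphi$, this gives Theorem A. They construct a complete intersection curve over the gerbe and then refine it by a finite cover, which they call "by far the most involved" part of the construction. Bragg [B] had earlier treated split gerbes, using a sequence of fibre products and Poonen's curves without automorphisms. We do not reprove these more general results.

Theorem B is deduced in [CH] from Theorem A and the corresponding theorem for covers, due to Couveignes and Ros [CR]. Molyakov [M] later found Belyi maps over number fields that violate the local–global principle, using global duality.

### What is new

Our proof of Theorem A has two steps.

1. If $k(X)=k(x,y)$ and $N$ is large, any $k$-automorphism of $\bar k(Y)$ fixing the single function $y\,x^N(x-1)^{N^2}$ fixes both $x$ and $y$. Let $u$ be a suitable Möbius transform of this function.
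2. The cover $C\to Y$ given by $5z^4-4z^5=u$ ramifies in three different ways over $u=0$, $u=1$ and $u=\infty$. It therefore determines $u$.

The proof uses no surfaces, singular curves, deformations, stacks or Bertini theorems. It needs neither auxiliary curves without automorphisms nor the finiteness of automorphism groups, and it treats all genera at once. It also shows that $C$ can always be taken of degree $5$ over $Y$.

Our proof of Theorem B does not use [CR]. We write down a cover and check its properties by elementary congruences. Section 5 gives an example of genus $1009$ by explicit equations. I know of no earlier example given by equations.

### Borrowed ideas

Using Castelnuovo's inequality to make automorphisms descend along a highly ramified cover is a technique of Madden and Valentini [MV]; see also [S1] and [B]. Proposition 3.3 of [CH] applies it to the pullback of a Chebyshev polynomial, to remove the automorphisms of the base curve. Functions with a prescribed automorphism group appear in [CH, Lemma 7.4] and [B, §3]. Our formula for one is a form of Kronecker substitution.

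The norm condition in Section 4 is familiar from two-covers of hyperelliptic curves [BGW], where it is known that the local–global principle can fail; see [C]. Our choice of numbers follows the classical biquadratic counterexamples to the Hasse norm principle [CF, Exercise 5].

## 2. Conventions

For fields $F_0\subset F$, let $\operatorname{Aut}(F/F_0)$ be the group of automorphisms of $F$ fixing $F_0$ pointwise.

Let $F$ be the function field of a curve over $\bar k$. An element $\theta\in\operatorname{Aut}(F/k)$ preserves $\bar k$, though it may act nontrivially on it. So $\theta$ permutes the points of the curve, viewed as valuations, and $\operatorname{div}(\theta f)=\theta(\operatorname{div}f)$. For $k\subset l\subset\bar k$, an *$l$-form* of $F$ is a subfield $F_0\supset l$ such that $F_0\otimes_l\bar k\to F$ is an isomorphism.

Given $\varphi$, put
$$K=k(X)\ \subset\ L=\bar k(Y).$$
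Under the equivalence between curves and function fields, the usual definitions read as follows.

- The field of moduli of $\varphi$ is the fixed field of the image of $\operatorname{Aut}(L/K)$ in $\operatorname{Gal}(\bar k/k)$. The cover is defined over $l$ if and only if $L$ has an $l$-form containing $K$.
- The field of moduli of a curve with function field $M$ is the fixed field of the image of $\operatorname{Aut}(M/k)$ in $\operatorname{Gal}(\bar k/k)$. The curve is defined over $l$ if and only if $M$ has an $l$-form.

Besides the Riemann–Hurwitz formula, we use two textbook facts.

**Galois descent for vector spaces** [Si, Lemma II.5.8.1]. If $G=\operatorname{Gal}(\bar k/l)$ acts semilinearly on a $\bar k$-vector space $V$, with open stabilizers, then $V^G\otimes_l\bar k\to V$ is an isomorphism.

**Castelnuovo's inequality** [S2, Theorem 3.11.3]. If a function field over $\bar k$ is the compositum of two function subfields of genera $g_1,g_2$ and indices $d_1,d_2$, then its genus is at most
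$$d_1g_1+d_2g_2+(d_1-1)(d_2-1).$$

The second fact is only a convenience: Section 5.2 replaces it by a short direct argument.

We also use the following observation.

$(*)$ *A nonconstant function $f$ is determined by the divisors of $f$ and $f-1$.*

Indeed, if $\tilde f=cf$ and $\tilde f-1=c'(f-1)$ with $c,c'$ constant, then $(c-c')f=1-c'$, so $c=c'=1$.

## 3. Proof of Theorem A

The *degree* of a nonconstant $u\in L$ means the degree of the map $u:Y\to\mathbf P^1$.

**Lemma 1.** *There are functions $u\in K$ of arbitrarily large degree such that $u:Y\to\mathbf P^1$ is unramified over $0,1,\infty$ and*
$$\operatorname{Aut}(L/k(u))=\operatorname{Aut}(L/K).$$

*Proof.* By the primitive element theorem, $K=k(x,y)$ with $x$ transcendental and $y\neq0$. Let $N$ be any integer so large that the orders of $y$, $x$ and $x-1$ at every point of $Y$ have absolute value less than $N/2$. Put
$$w=y\,x^N(x-1)^{N^2}\in K.$$
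At a zero of $x-1$, the order of $w$ exceeds $N^2-N/2$. So $w$ is nonconstant, of degree greater than $N$.

Let $\theta\in\operatorname{Aut}(L/k(w))$. At a point of $Y$, let $a,b,c$ be the orders of
$$\frac{\theta y}{y},\qquad\frac{\theta x}{x},\qquad\frac{\theta x-1}{x-1}.$$
Since $\theta$ permutes the points, $|a|,|b|<N$. Since $\theta w=w$, we have $a+bN+cN^2=0$. Thus $a=0$, then $b=0$, then $c=0$. This holds at every point, so $\theta x=x$ by $(*)$. Now $\theta w=w$ gives $\theta y=y$. Hence $\operatorname{Aut}(L/k(w))=\operatorname{Aut}(L/K)$.

Finally, choose three rational numbers that are not branch values of $w:Y\to\mathbf P^1$. Let $\mu\in\mathrm{PGL}_2(\mathbf Q)$ send them to $0,1,\infty$, and take $u=\mu(w)$. Then $k(u)=k(w)$. ∎

**Lemma 2.** *Let $g$ be the genus of $Y$. Let $u\in L$ be unramified over $0,1,\infty$, of degree $n$ with $4n>5g+20$. Let $M=L(z)$, where*
$$5z^4-4z^5=u.$$
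*Then $[M:L]=5$ and $M$ has genus $5g-4+4n$. Every $k$-automorphism of $M$ preserves $L$, and restriction is an isomorphism*
$$\operatorname{Aut}(M/k)\xrightarrow{\ \sim\ }\operatorname{Aut}(L/k(u)).$$

*Proof.* **Ramification.** The polynomial $h(z)=5z^4-4z^5$ fixes $0,1,\infty$, and $h'(z)=20z^3(1-z)$. So $h:\mathbf P^1\to\mathbf P^1$ is branched only over $0,1,\infty$, with the following ramification indices.

| over $0$ | over $1$ | over $\infty$ |
|:-:|:-:|:-:|
| $4,\,1$ | $2,\,1,\,1,\,1$ | $5$ |

Let $C\to Y$ be the pullback of $h$ along $u$. The maps $u$ and $h$ have no common branch value. Hence $C$ is smooth, and the ramification indices over $P\in Y$ are those of $h$ over $u(P)$. A pole of $u$ has just one preimage, so $C$ is connected. Thus $C$ is a curve with function field $M$, and $[M:L]=5$.

Each of the fibres $D_0,D_1,D_\infty$ of $u$ over $0,1,\infty$ consists of $n$ distinct points. Riemann–Hurwitz gives $2g_C-2=5(2g-2)+(3+1+4)n$, so
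$$g_C=5g-4+4n>10g+16.$$

**Automorphisms preserve $L$.** Let $\theta\in\operatorname{Aut}(M/k)$. The subfield $\theta L$ contains $\bar k$ and has index $5$. It has genus $g$, being the function field of a conjugate of $Y$. If $\theta L\ne L$, then $L\cdot\theta L=M$, because $5$ is prime. Castelnuovo's inequality then gives $g_C\le10g+16$, a contradiction. So $\theta L=L$.

**Automorphisms fix $u$.** Since $\theta$ preserves the extension $M/L$, it preserves ramification indices. The three columns of the table are different, so $\theta$ preserves each of $D_0,D_1,D_\infty$. It therefore preserves
$$\operatorname{div}u=D_0-D_\infty\qquad\text{and}\qquad\operatorname{div}(u-1)=D_1-D_\infty.$$
By $(*)$, $\theta u=u$.

**Restriction is bijective.** Every element of $\operatorname{Aut}(L/k(u))$ extends to $M$ by $z\mapsto z$. The kernel $\operatorname{Aut}(M/L)$ has order dividing $5$. The unequal indices $4,1$ show that $M/L$ is not Galois, so the kernel is trivial. ∎

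**Proof of Theorem A.** Take $u\in K$ as in Lemma 1, of degree large enough for Lemma 2. Let $C$ be the curve with function field $M=L(z)$. By the two lemmas, restriction is an isomorphism
$$\operatorname{Aut}(M/k)\xrightarrow{\ \sim\ }\operatorname{Aut}(L/K).\tag{1}$$
These groups therefore have the same image in $\operatorname{Gal}(\bar k/k)$. So $C$ and $\varphi$ have the same field of moduli.

Suppose $L_0$ is an $l$-form of $L$ containing $K$. Then $u\in L_0$, so $1,z,\dots,z^4$ is a basis both of $L_0(z)$ over $L_0$ and of $M$ over $L$. Hence $L_0(z)$ is an $l$-form of $M$.

Conversely, suppose $M_0$ is an $l$-form of $M$. Then $G=\operatorname{Gal}(\bar k/l)$ acts on $M=M_0\otimes_l\bar k$ by $k$-automorphisms, semilinearly and with open stabilizers. By (1), $G$ preserves $L$ and fixes $K$ pointwise. By Galois descent, $L^G$ is an $l$-form of $L$ containing $K$. ∎

## 4. Proof of Theorem B

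Take $k=\mathbf Q$, and let $R$ be the set of the six roots of
$$\Phi(t)=(t^2+1)(t^2-17)(t^2+17).$$
Put
$$L=\overline{\mathbf Q}(t)(y_r:r\in R),\qquad y_r^2=t-r,\qquad s=\frac1{\sqrt3}\prod_{r\in R}y_r.$$
The elements $t-r$ are independent modulo squares, so $[L:\overline{\mathbf Q}(t)]=64$. The subfield $K=\mathbf Q(t,s)$ is the function field of the curve
$$X:\quad 3s^2=\Phi(t).$$
Let $\varphi:Y\to X_{\overline{\mathbf Q}}$ be the cover of degree $32$ given by $K\subset L$.

**Lemma 3.** *The cover $\varphi$ is defined over $\mathbf Q(\sqrt d)$ for each $d\in\{-1,17,-17\}$, but not over $\mathbf Q$.*

*Proof.* **Models over the quadratic fields.** Let $\rho=\sqrt d\in R$. As a $\overline{\mathbf Q}(t)$-algebra, $L$ is generated by $s$ and the five $y_r$ with $r\ne\rho$. Since its dimension is $64$, the equations $3s^2=\Phi(t)$ and $y_r^2=t-r$ for $r\neq\rho$ are defining relations. So the action of $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q(\rho))$ on constants extends to $L$ by
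$$\sigma t=t,\qquad\sigma s=s,\qquad\sigma y_r=y_{\sigma r}\quad(r\neq\rho).$$
Stabilizers are open. By Galois descent, the fixed field is a $\mathbf Q(\rho)$-form of $L$ containing $K$.

**A model over $\mathbf Q$ gives a norm equation.** Suppose $L$ has a $\mathbf Q$-form containing $K$. Then $\Gamma=\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$ acts on the field $L$, semilinearly and with open stabilizers, fixing $t$ and $s$.

Let $r=\sqrt d$. The subgroup $\Gamma_d=\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q(r))$ fixes $t-r$, so it preserves the line $\overline{\mathbf Q}\,y_r$. By Galois descent, it fixes a nonzero element $f$ of that line. The constant $f^2/(t-r)$ is then fixed by $\Gamma_d$, so
$$f^2=(a+br)(t-r)\qquad\text{with }a,b\in\mathbf Q.$$
Take $\tau\in\Gamma\setminus\Gamma_d$. The element $F_d=f\cdot\tau f$ is fixed by $\Gamma$, and
$$F_d^2=q_d\,(t^2-d),\qquad q_d=a^2-db^2\in\mathbf Q^\times.$$
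Multiplying over the three values of $d$ gives
$$\left(F_{-1}F_{17}F_{-17}/s\right)^2=3\,q_{-1}\,q_{17}\,q_{-17}.$$
The element in parentheses is algebraic over $\mathbf Q$ and fixed by $\Gamma$, so it is rational. Hence
$$3\,q_{-1}\,q_{17}\,q_{-17}\ \text{ is a square in }\mathbf Q^\times.\tag{2}$$

**The norm equation is impossible.** Let $T$ be the set of primes $p\equiv3\pmod4$ modulo which $17$ is not a square. Define a homomorphism
$$\nu:\mathbf Q^\times\to\mathbf Z/2,\qquad\nu(q)=\sum_{p\in T}\operatorname{ord}_p(q)\bmod2.$$
It vanishes on squares, and $\nu(3)=1$. To contradict (2), it suffices to show that $\nu(q_d)=0$ for each $d$.

After multiplying by a square, we may assume that $q_d=a^2-db^2$ with $a,b$ coprime integers. Then $d$ is a square modulo every prime factor of $q_d$. For $d=-1$ and $d=17$, it follows that no prime factor lies in $T$.

For $d=-17$, it follows that every prime factor $p\equiv3\pmod4$ lies in $T$, since $-17$ is a nonzero square modulo $p$ and $-1$ is not a square. So $\nu(q_{-17})$ counts all prime factors $\equiv3\pmod4$, with multiplicity. But $a^2+17b^2$ is positive and congruent to $1$, $2$ or $5$ modulo $8$. Its odd part is thus $\equiv1\pmod4$, and the count is even. ∎

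**Proof of Theorem B.** By Theorem A and Lemma 3, there is a curve $C$ defined over $\mathbf Q(\sqrt{-1})$, $\mathbf Q(\sqrt{17})$ and $\mathbf Q(\sqrt{-17})$, but not over $\mathbf Q$. Its field of moduli lies in all three fields, so it is $\mathbf Q$.

Every completion of $\mathbf Q$ contains one of the three fields. Indeed, $17$ is a square in $\mathbf R$ and in $\mathbf Q_2$, and $-1$ is a square in $\mathbf Q_{17}$. For any other prime $p$, the Legendre symbols of $-1,17,-17$ have product $1$, so one of these numbers is a square in $\mathbf Q_p$. ∎

## 5. Two complements

Neither of these is needed for the proofs above.

### 5.1. An explicit curve

**Proposition 4.** *The smooth projective curve over $\overline{\mathbf Q}$ whose function field is given by*
$$y_r^2=t-r\quad\bigl(r=\pm\sqrt{-1},\ \pm\sqrt{17},\ \pm\sqrt{-17}\bigr),$$
$$\sqrt3\,s=\prod_ry_r,\qquad5z^4-4z^5=\frac{2s}{s+5t-5}$$
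*has genus $1009$ and has the properties stated in Theorem B.*

*Proof.* Keep the notation of Section 4. The map $t:Y\to\mathbf P^1$ is Galois with group $(\mathbf Z/2)^6$. It has ramification index $2$ over the seven points of $R\cup\{\infty\}$ and is unramified elsewhere. So $2g-2=-128+7\cdot32$, and $g=49$.

Put $w=s/(t-1)$. Its zeros are the $192$ points over $R$, and they are simple. So $w$ has degree $192$. Its poles are the points over $t=1$, with order $1$, and those over $t=\infty$, with order $4$.

Any $\theta\in\operatorname{Aut}(L/\mathbf Q(w))$ preserves these two sets of poles, and hence the divisor of $t-1$. So $\theta(t-1)=c(t-1)$ and $\theta s=cs$ for a constant $c\neq0$. Applying $\theta$ to $3s^2=\Phi(t)$ gives
$$c^2\Phi(t)=\Phi(ct+1-c).$$
Comparing coefficients of $t^5$ gives $0=6c^5(1-c)$. Thus $c=1$, and $\theta$ fixes $K$ pointwise.

Next, $\Phi(t)-75(t-1)^2$ has six distinct roots, because modulo $5$ it is the separable polynomial $(t^2+1)(t^2-2)(t^2+2)$. None of these roots lies in $R\cup\{1\}$. Each root $t_0$ gives two points $(t_0,\pm5(t_0-1))$ of $X$, each with $32$ preimages in $Y$. So $w$ takes each of the values $5$ and $-5$ at $192$ distinct points.

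Thus $w$ is unramified over $0,5,-5$. Therefore
$$u=\frac{2w}{w+5}=\frac{2s}{s+5t-5}$$
has the properties in Lemma 1, with degree $n=192$. Since $4n>5g+20$, the proofs of Theorems A and B apply with this $u$. The genus is $5\cdot49-4+4\cdot192=1009$. ∎

### 5.2. Avoiding Castelnuovo's inequality

Theorems A and B need Lemma 2 only for large $n$. In that case $\theta L=L$ can be proved directly.

Let $f\in M\setminus L$ have degree $m$ on $C$. Let $\Delta\in L^\times$ be the discriminant of its minimal polynomial over $L$, which is a quintic. As a polynomial in the five roots, $\Delta$ has degree $8$ in each. So $\Delta$ has at most $8m$ poles on $Y$, counted with multiplicity.

On the other hand, $\Delta$ vanishes at each of the $3n$ branch points of $C\to Y$ that does not lie under a pole of $f$, because the quintic specializes there to a polynomial with a repeated root. Hence $3n-m\le8m$. So every function on $C$ of degree less than $n/3$ lies in $L$.

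Now fix nonconstant generators $f_1,f_2$ of $L$ over $\bar k$, and choose $u$ in Lemma 1 with $n>15\max_i\deg f_i$. For $\theta\in\operatorname{Aut}(M/k)$, the function $\theta f_i$ has degree $5\deg f_i<n/3$ on $C$, so it lies in $L$. Thus $\theta L\subset L$. The same holds for $\theta^{-1}$, so $\theta L=L$.
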